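\documentclass[aps,12pt,floatfix,notitlepage,onecolumn,nofootinbib]{revtex4}
\usepackage{amssymb,amsmath,slashed,hyperref}

\newcommand{\GeV}{\mbox{GeV}}
\newcommand{\mub}{\mu\mbox{b}}
\newcommand{\Reff}{|R_{\rm eff}|^2}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Relativistic corrections to $\eta_Q$ meson production at LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider colour-singlet production of $\eta_{c,b}$ mesons at LHC at order $\alpha_s^3$. Relativistic corrections are summed to all orders in the quark velocity $v$ with the generalized Gremm--Kapustin relation, and the gluon fusion cross section is found in closed form. We prove that the corrections almost cancel when the result is written in terms of the meson mass $M$ and the two-photon width. For any $v$ and any non-negative parton distributions they change the transverse momentum spectrum by at most a fraction $2\kappa M^2/(9p_T^2)$, where $\kappa\le\min(1,2v^2/3)$, and for $p_T\ge M$ they cannot lower it. At parton level both the constant $2/9$ and the threshold $p_T=M$ are optimal. For $\eta_c$ at LHCb, with $v^2\le0.3$, the remaining effect is below $0.8\%$, compared with about $20\%$ at fixed quark mass and wave function. Bounds for $\eta_c(2S)$ and $\eta_b$ are given as well.
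\end{abstract}

\maketitle

\section{Introduction}

In NRQCD \cite{BBL} a heavy quarkonium is produced in two steps. A $Q\bar Q$ pair is created at short distances in a colour-singlet (CS) or colour-octet (CO) state, and it then becomes a meson with a probability given by a long-distance matrix element (LDME). The cross section is a double series in $\alpha_s$ and the quark velocity $v$. For the $\eta_c$ meson the CS term is leading in $v$, and the CO LDME is extracted from whatever this term leaves unexplained. Any error in the CS term therefore passes directly to the CO LDME.

Likhoded, Luchinsky and Poslavsky \cite{LLP} analysed the first LHCb data on $\eta_c$ production \cite{LHCb} with hard cross sections of lowest order in $\alpha_s$ and $v$. With $|R(0)|^2=0.58\,\GeV^3$ the CS term gave about $70\%$ of their cross section, while $|R(0)|^2\approx0.8\,\GeV^3$ left no need for CO states. Calculations at the next order in $\alpha_s$ \cite{BHK,Han,Zhang} confirmed the importance of the CS term. They led to upper limits on the CO LDME which conflict with several fits to $J/\psi$ data.

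The weak point of such limits is that $v^2\approx0.2$--$0.3$ for charmonium, so relativistic corrections to the CS term can be as large as the whole CO term. In \cite{BHK} they were calculated at order $v^2$, found to be of natural size, and included in the theoretical error. In \cite{pNRQCD} it was suggested that they may matter for the comparison with data. To our knowledge, higher orders are known only for the gluon fragmentation function \cite{Gao,Cui}, which first contributes to the cross section at order $\alpha_s^4$.

Here we find the dependence of the $\alpha_s^3$ CS cross section on $v$ at any $p_T$, and prove a sharp inequality which shows that nearly all of this dependence is already contained in the meson mass and the two-photon width. Several ideas behind this result are known. Relativistic corrections cancel between $\eta_c\to gg$ and $\eta_c\to\gamma\gamma$ \cite{Keung}. Hadroproduction was normalized to the two-photon width in \cite{BHK,Babiarz}. The advantage of writing hard cross sections through the meson mass was stressed in \cite{MaChao}. For $J/\psi$ production it was found in \cite{Xu,Ma} that the corrections become an overall factor as $p_T\to\infty$.

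\section{Inclusive $\eta_Q$ Production}

At order $\alpha_s^3$ a CS $\eta_Q$ meson with $p_T\neq0$ is produced in the subprocesses $gg\to\eta_Qg$, $qg\to\eta_Qq$ and $q\bar q\to\eta_Qg$, where $q$ is a light quark or antiquark. Let $m$ be the heavy quark mass and $M$ the meson mass. We sum the relativistic corrections in the standard way \cite{BKL,BCKLY}, using
\begin{eqnarray}
\langle0|\chi^\dagger\big(-\tfrac i2\overleftrightarrow{\mathbf D}\big)^{2n}\psi|\eta_Q\rangle=(m^2v^2)^n\,\langle0|\chi^\dagger\psi|\eta_Q\rangle,
\qquad M=2m\sqrt{1+v^2}.
\label{eq:GK}
\end{eqnarray}
For $n=1$ the first equation defines $v^2$, and the second is the Gremm--Kapustin relation \cite{GK}. Through order $v^2$ our results are thus the complete NRQCD ones. For $n>1$ the first equation is the generalized Gremm--Kapustin relation, valid up to corrections of relative order $v^2$. It sums the series into the amplitude for an on-shell pair of mass $M$ with relative momentum $|\mathbf q|=mv$, averaged over the direction of $\mathbf q$. The words ``all orders in $v$'' always refer to this sum. It omits operators with explicit chromoelectric or chromomagnetic fields, which do not contribute through order $v^2$.

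The following notation is used below:
\begin{eqnarray}
\beta^2=\frac{v^2}{1+v^2},\qquad
\Phi(z)=\frac{\arsinh\sqrt z}{\sqrt{z(1+z)}},\qquad
L=\frac{\artanh\beta}{\beta}=(1+v^2)\,\Phi(v^2).
\end{eqnarray}
In this scheme the two-photon width at lowest order in $\alpha_s$ is \cite{BP,BCKLY}
\begin{eqnarray}
\Gamma_{\gamma\gamma}=\frac{12e_Q^4\alpha^2}{M^2}\Reff,\qquad
\Reff=|R(0)|^2\left(\frac{\arsinh v}{v}\right)^2,
\label{eq:width}
\end{eqnarray}
where $R(0)$ is the radial wave function at the origin. Thus $\Reff$ is fixed by $M$ and $\Gamma_{\gamma\gamma}$, whatever the values of $m$, $v$ and $R(0)$.

The hard cross sections are derived in Appendix~\ref{app:A}. In the two quark subprocesses the only effect of relativistic corrections is the replacement $2m\to M$, $|R(0)|^2\to\Reff$. For gluon fusion we put $s_1=\hat t/M^2$, $s_2=\hat u/M^2$, $s_3=\hat s/M^2$, so that $s_1+s_2+s_3=1$, and let $(i,j,k)$ denote a permutation of $(1,2,3)$. Then
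\begin{eqnarray}
\frac{d\hat\sigma(gg\to\eta_Qg)}{d\hat t}&=&\frac{\pi\alpha_s^3\Reff}{2M^3\hat s^2}\;
\frac{A_0^2+A_1^2+A_2^2+A_3^2}{s_1s_2s_3},
\label{eq:sigma}\\
A_0&=&W-\tfrac12(\delta_1+\delta_2+\delta_3),\qquad
A_k=Ws_k^2+\tfrac12s_k(\delta_k-\delta_i-\delta_j),
\label{eq:A}
\end{eqnarray}
where
\begin{eqnarray}
x_k=\frac{s_k}{(1-s_i)(1-s_j)},\quad
W=\frac{x_1+x_2+x_3}{2},\quad
\delta_k=(1-x_k)\left[\frac{\Phi\big((1-x_k)v^2\big)}{\Phi(v^2)}-1\right].
\label{eq:delta}
\end{eqnarray}
At $v=0$ all $\delta_k$ vanish and \eqref{eq:sigma} becomes the known static cross section \cite{GTW,Meijer} used in \cite{LLP}.

If $m$ and $R(0)$ are held fixed, the corrections are large. For $p_T\gg M$ the cross section is proportional to $\Reff/M$, so the static result is multiplied by
\begin{eqnarray}
\frac{\arsinh^2v}{v^2\sqrt{1+v^2}}=1-\frac56v^2+\dots,
\label{eq:large}
\end{eqnarray}
which equals $0.80$ at $v^2=0.3$. The same coefficient $-5/6$ was found for the CO $^1S_0$ state in \cite{Xu}.

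The picture changes if $M$ and $\Gamma_{\gamma\gamma}$ are held fixed. Let $\cR$ be the ratio of the resummed cross section to the static one with the same $M$ and $\Gamma_{\gamma\gamma}$. In the quark subprocesses $\cR=1$, and in gluon fusion
\begin{eqnarray}
\cR=\frac{A_0^2+A_1^2+A_2^2+A_3^2}{W^2(1+s_1^4+s_2^4+s_3^4)}.
\label{eq:R}
\end{eqnarray}
Our main result, proved in Appendix~\ref{app:B}, is that for every $v\ge0$ and at every point of the physical phase space
\begin{eqnarray}
|\cR-1|&\le&\frac{2\kappa}{9}\,\frac{M^2}{p_T^2},
\qquad\kappa=\frac12\left(1+\beta^2-\frac1L\right),
\label{eq:main}\\
\cR&\ge&1\qquad\mbox{if }p_T\ge M.
\label{eq:sign}
\end{eqnarray}
The function $\kappa$ increases with $v$ and stays below $1$. Since $L\le1+v^2/3$, we also have $\kappa\le2v^2/3$. The constant $2/9$ cannot be reduced for any $v>0$, and the threshold $p_T=M$ in \eqref{eq:sign} cannot be lowered.

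The hadronic ratio is an average of the partonic ratios with non-negative weights. Hence \eqref{eq:main} and \eqref{eq:sign} hold for the $p_T$ spectrum in $pp$ collisions at any energy, for any rapidity cuts, scales and non-negative parton distributions. They also hold for integrated cross sections, with $p_T$ replaced by its lower cut. The resulting limits for the LHCb cut $p_T>6.5\,\GeV$ are collected in Table~\ref{tab}. For $\eta_c$ with $v^2\le0.3$ we get
\begin{eqnarray}
1\le\cR\le1.008.
\label{eq:etac}
\end{eqnarray}

\begin{table}
\begin{tabular}{|c|c|c|c|c|}
\hline
meson & $M$, GeV & $v^2$ & $\kappa$ & allowed $\cR$\\
\hline
$\eta_c$ & 2.984 & $\le0.3$ & $\le0.157$ & $1\le\cR\le1.008$\\
$\eta_c$ & 2.984 & any & $<1$ & $1\le\cR\le1.047$\\
$\eta_c(2S)$ & 3.638 & $\le1$ & $\le0.349$ & $1\le\cR\le1.025$\\
$\eta_b$ & 9.399 & $\le0.1$ & $\le0.061$ & $0.971\le\cR\le1.029$\\
\hline
\end{tabular}
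\caption{Limits \eqref{eq:main}, \eqref{eq:sign} on the relativistic correction to the $\alpha_s^3$ CS cross section at $p_T>6.5\,\GeV$. They apply to any LHC detector.}
\label{tab}
\end{table}

The first-order part of this statement does not use the generalized Gremm--Kapustin relation. Dividing \eqref{eq:main} by $v^2$ and letting $v\to0$, we find that the complete order-$v^2$ correction is at most $(4/27)|v^2|M^2/p_T^2$, for either sign of the matrix element $v^2$.

Let us compare this with earlier work. In \cite{BHK} the order-$v^2$ matrix elements were varied in the range $|v^2|<0.5$. By \eqref{eq:large} this moves the $\alpha_s^3$ CS term at large $p_T$ by about $\pm40\%$. At fixed $M$ and $\Gamma_{\gamma\gamma}$ the same variation moves it by less than $1.6\%$ in the whole LHCb range. The fit of \cite{BHK}, which gave $\langle\mathcal O^{\eta_c}({}^3S_1^{[8]})\rangle=(3.3\pm2.3)\times10^{-3}\,\GeV^3$, took the CS LDME from $\Gamma_{\gamma\gamma}$, used $2m=3\,\GeV\approx M$ and neglected relativistic corrections. For the $\alpha_s^3$ CS term this neglect is now justified.

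The bound also excludes two ways of reinterpreting the data at this order. By \eqref{eq:sign}, the corrections cannot lower the CS yield and so make room for a larger CO term. By \eqref{eq:etac}, they cannot supply the increase of almost $40\%$ that would remove the CO term in \cite{LLP}.

The cancellation extends to the gluon fragmentation part of the $\alpha_s^4$ cross section. According to \cite{Cui}, the resummed fragmentation function is the static one multiplied by $\arsinh^2v/[v^2(1+v^2)^{3/2}]$. This is exactly the result of replacing $|R(0)|^2/(2m)^3$ by $\Reff/M^3$, so $\cR=1$ for that part too.

It remains to fix the normalization. The lattice result $\Gamma(\eta_c\to\gamma\gamma)=6.788(45)(41)$~keV \cite{HPQCDc}, with $\alpha=1/137$, gives
\begin{eqnarray}
\Reff_{\eta_c}\approx0.48\,\GeV^3.
\end{eqnarray}
As an illustration we rescale the numbers of \cite{LLP}, assuming that the pair mass used there equals $M$. Their CS cross section at LHCb, about $0.41\,\mub$, becomes about $0.34\,\mub$. This is roughly two thirds of the measured central value $0.52\,\mub$. Radiative corrections to both the width and the cross section are large, and they are not included in this estimate.

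The same formulae apply to the $\eta_b$ meson. Its width has not been measured, but the lattice form factor is $F(0,0)=0.01751(50)\,\GeV^{-1}$, with $\Gamma_{\gamma\gamma}=\pi\alpha^2e_Q^4M^3F(0,0)^2$ \cite{HPQCDb}. Therefore
\begin{eqnarray}
\Reff_{\eta_b}=\frac{\pi}{12}M^5F(0,0)^2=(5.9\pm0.3)\,\GeV^3,
\end{eqnarray}
instead of the value $5.3\,\GeV^3$ used in \cite{LLP}. Under the same assumption, the CS predictions of that paper for LHCb, CMS and ATLAS should all be multiplied by $1.11\pm0.06\pm0.03$. The first error comes from the lattice and the second is the limit from Table~\ref{tab}.

\section{Conclusion}

We have obtained the $\alpha_s^3$ colour-singlet cross section of $\eta_Q$ hadroproduction to all orders in $v$, in the sense of \eqref{eq:GK}. Once the meson mass and the two-photon width are given, it differs from the static formula by at most a fraction $2\kappa M^2/(9p_T^2)$, for any parton distributions. For $\eta_c$ at LHCb this reduces an uncertainty of tens of per cent to less than one per cent, and the remaining correction is non-negative.

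The bound does not cover operators with explicit gluon fields, deviations from \eqref{eq:GK} beyond order $v^2$, or relativistic corrections to the $\alpha_s^4$ terms other than gluon fragmentation. If the colour-singlet term is to explain the tension between $\eta_c$ and $J/\psi$ data, the effect has to come from these sources, from radiative corrections or from the input width.

\appendix

\section{Helicity Amplitudes}
\label{app:A}

The averaged amplitude found here is, up to normalization, the two-particle cut of the quark loop that couples a pseudoscalar Higgs boson to three gluons \cite{Spira}. We derive it directly, using the second-order form of the Dirac equation \cite{Morgan}.

All gluon momenta $k_i$ are incoming, and $P=k_1+k_2+k_3=p+\bar p$, where $p$ and $\bar p$ are the quark and antiquark momenta. Momenta are measured in units of $M$, so $s_k=2k_i\cdot k_j$. The physical region is $s_3>1$, $s_{1,2}<0$. We write
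\begin{eqnarray}
Z=s_1s_2s_3,\qquad U=-(s_1s_2+s_2s_3+s_3s_1).
\end{eqnarray}
From $(1-s_i)(1-s_j)=s_k+s_is_j$ we see that $0<x_k<1$. Also $\prod_k(1-s_k)=-(U+Z)$ and $s_k(1-s_k)=-U-s_is_j$. These relations give
\begin{eqnarray}
W=\frac{U}{U+Z},\qquad C\equiv1-W=\frac{Z}{U+Z},\qquad
x_k=W+\frac{C}{s_k},\qquad x_k-x_i-x_j=\frac{2C}{s_k}.
\label{eq:id}
\end{eqnarray}

\emph{Spin projection.} The tree amplitude $\bar u(p)\,\mathcal G\,v(\bar p)$ is the on-shell residue of the quark propagator $(\slashed\Pi-m)^{-1}$ in a classical gluon field,
\[
\Pi_\mu=i\partial_\mu+\sum_i\eps_{i\mu}T^{a_i}e^{-ik_ix}+\dots
\]
The dots stand for the higher terms of the solution of the Yang--Mills equations. Here $\tr T^aT^b=\delta^{ab}$, $\eps_i$ is the polarization vector divided by $\sqrt2$, and the coupling $g$ is restored at the end. Up to a sign, the spin-singlet amplitude is $\tr[\gamma_5(\slashed p+m)\mathcal G(\slashed{\bar p}-m)]/(\sqrt2M)$. We therefore need only the residue of
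\begin{eqnarray}
\tr\gamma_5\frac1{\slashed\Pi-m}=m\,\tr\gamma_5\frac1{\Pi^2+\cF-m^2},\qquad
\cF=\tfrac12\gamma^\mu\gamma^\nu G_{\mu\nu},\quad G_{\mu\nu}=[\Pi_\mu,\Pi_\nu].
\label{eq:second}
\end{eqnarray}
The prefactor $m/(\sqrt2M)$, the colour projector $1/\sqrt3$ and the bound-state factor $\sqrt{2M}\,R(0)/(M\sqrt{4\pi})$ combine into a normalization $\cN$ common to all processes:
\begin{eqnarray}
\cN=\frac{R(0)}{\sqrt{48\pi M(1+v^2)}},\qquad|\cN L|^2=\frac{\Reff}{48\pi M}.
\label{eq:norm}
\end{eqnarray}

The one-gluon part of $\cF$ is $\cF_i=\slashed k_i\slashed\eps_i$. The field equations and the Bianchi identity imply $[\Pi^\rho,[\Pi_\rho,G_{\mu\nu}]]=2[G_{\mu\rho},G_\nu{}^\rho]$. The coefficient of $T^{a_1}T^{a_2}$ in this equation gives the two-gluon part:
\begin{eqnarray}
s_3\,\cF_{12}=2(\eps_2\cdot k_1)\cF_1-2(\eps_1\cdot k_2)\cF_2-[\cF_1,\cF_2].
\label{eq:F12}
\end{eqnarray}
Put $\{ij\}=\tr\gamma_5\cF_i\cF_j$ and $\{123\}=\tr\gamma_5\cF_1\cF_2\cF_3$. On each chirality the $\cF_i$ are traceless $2\times2$ matrices, so $\{123\}$ is totally antisymmetric.

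The trace \eqref{eq:second} vanishes unless it contains at least two factors of $\cF$. With $d_i=2p\cdot k_i$ and $\bar d_i=2\bar p\cdot k_i$, the colour-ordered residues are, up to a common sign,
\begin{eqnarray}
\cT(1,2)&=&\frac{\{12\}}{d_1},\nonumber\\
\cT(1,2,3)&=&\frac{\{123\}+2p\cdot\eps_1\{23\}+2(p-k_1)\cdot\eps_2\{13\}-2\bar p\cdot\eps_3\{12\}}{d_1\bar d_3}\nonumber\\
&&+\frac{\tr\gamma_5\cF_{12}\cF_3}{\bar d_3}+\frac{\tr\gamma_5\cF_1\cF_{23}}{d_1}.
\label{eq:T}
\end{eqnarray}

\emph{Angular averages.} In the meson rest frame let $\mathbf n=\mathbf q/|\mathbf q|$ and $\mathbf n_i=\mathbf k_i/k_i^0$. Then $d_i,\bar d_i=\frac12(1-s_i)(1\mp\beta\,\mathbf n\cdot\mathbf n_i)$ and $\mathbf n_i\cdot\mathbf n_j=1-2x_k$. Two denominators are combined with a Feynman parameter $(1+y)/2$, and we use $\langle(1-\beta\,\mathbf n\cdot\mathbf a)^{-2}\rangle=(1-\beta^2\mathbf a^2)^{-1}$ with $\mathbf a^2=y^2+x_k(1-y^2)$. The result is
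\begin{eqnarray}
\Big\langle\frac1{d_i}\Big\rangle&=&\Big\langle\frac1{\bar d_i}\Big\rangle=\frac{2L}{1-s_i},\qquad
\Big\langle\frac1{d_i\bar d_j}\Big\rangle=\frac{4H_k}{s_is_j},\nonumber\\
H_k&=&\int_0^1\frac{(1-x_k)\,dy}{1-\beta^2y^2-\beta^2x_k(1-y^2)}=L\,(1-x_k+\delta_k).
\label{eq:H}
\end{eqnarray}
The last equality follows from $\Phi(z)=\int_0^1dy/[1+z(1-y^2)]$.

\emph{Two gauge bosons.} For on-shell bosons $\langle\cT(1,2)+\cT(2,1)\rangle=4L\{12\}$, and $|\{12\}|$ is $1$ for equal helicities and $0$ otherwise. The two-photon amplitude then has modulus $96\pi\alpha e_Q^2|\cN|L$, which gives \eqref{eq:width}. In the quark subprocesses the singlet pair couples to one virtual gluon and one real gluon, say gluon 2. The two denominators are $d_2$ and $\bar d_2$, and the average is $2L\{12\}/(P\cdot k_2)$. At fixed $M$ the velocity enters only through $\cN L$, as stated in the main text.

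\emph{Three gluons.} Let $\cT$ be the average of $\cT(1,2,3)+\cT(2,3,1)+\cT(3,1,2)$. By \eqref{eq:F12} and \eqref{eq:T}, the coefficients of $\{12\}$ in these three terms are
\begin{eqnarray}
&&-\frac{2\bar p\cdot\eps_3}{d_1\bar d_3}+\frac{2k_2\cdot\eps_3}{s_1d_1},\qquad
\frac{2(p-k_2)\cdot\eps_3}{d_2\bar d_1}+\frac{2k_2\cdot\eps_3}{s_1\bar d_1}-\frac{2k_1\cdot\eps_3}{s_2d_2},\nonumber\\
&&\frac{2p\cdot\eps_3}{d_3\bar d_2}-\frac{2k_1\cdot\eps_3}{s_2\bar d_2}.
\label{eq:three}
\end{eqnarray}
Each of them vanishes for $\eps_3\to k_3$, so we may choose $k_2\cdot\eps_3=0$. The component of $\eps_3$ orthogonal to all the $k_i$ drops out of the average, because the denominators are even under reflection of $\mathbf q$ in the plane of the gluons. The remaining part of $\eps_3$ is fixed by its products with the $k_i$:
\begin{eqnarray}
2\eps_3\to\frac{S_3}{s_3}(s_1k_1-s_2k_2-s_3k_3),\qquad
S_3=\frac{2k_2\cdot\eps_3}{s_1}-\frac{2k_1\cdot\eps_3}{s_2}.
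\end{eqnarray}
Using $d_i+\bar d_i=1-s_i$ and $\sum d_i=\sum\bar d_i=1$, we express the three numerators through their own denominators:
\begin{eqnarray}
s_1\bar d_1-s_2\bar d_2-s_3\bar d_3&=&s_1s_3-(1-s_3)d_1+(s_2-s_3)\bar d_3,\nonumber\\
s_1d_1-s_2d_2-s_3d_3&=&s_1s_2-(1-s_2)\bar d_1+(s_3-s_2)d_2\nonumber\\
&=&-s_2s_3+(1-s_3)\bar d_2-(1-s_2)d_3.
\end{eqnarray}
By \eqref{eq:H}, the averages of the expressions \eqref{eq:three} equal $2S_3/s_3$ times
\begin{eqnarray}
\frac{s_3L}{1-s_1}-H_2,\qquad H_3-\frac{s_2L}{1-s_1}+\frac{s_3L}{1-s_2},\qquad\frac{s_3L}{1-s_2}-H_1,
\end{eqnarray}
respectively. Their sum is
\begin{eqnarray}
K_3=H_3-H_1-H_2+L\left(\frac{2s_3}{1-s_1}+\frac{2s_3}{1-s_2}-1\right)=\frac{2LA_3}{s_3}.
\end{eqnarray}
In the last step we used \eqref{eq:id} and the fact that the bracket equals $2(1+s_3)x_3-1$.

The coefficient of $\{123\}$ in $\cT(1,2,3)$ is $1/(d_1\bar d_3)-2/(s_3\bar d_3)-2/(s_1d_1)$. Adding the cyclic permutations, we obtain
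\begin{eqnarray}
\cT=\sum_{\rm cyclic}\frac{2\{12\}S_3K_3}{s_3}+\frac{\{123\}}{Z}\sum_k\left(4s_kH_k-\frac{8s_is_jL}{1-s_k}\right).
\label{eq:Tfull}
\end{eqnarray}
This expression is odd under the exchange of two gluons. The full amplitude is therefore $g^3\cN\,\tr(T^{a_1}[T^{a_2},T^{a_3}])\,\cT/M$.

In spinor notation, with $\langle ij\rangle[ji]=s_k$, we have $\cF_i=-|i][i|$ for positive helicity and $\cF_i=|i\rangle\langle i|$ for negative helicity. For helicities $(++-)$ the only nonzero trace is $\{12\}$. Since $|\{12\}|=|s_3|$ and $|S_3|=|s_3|/\sqrt Z$, we get $|\cT|=4L|A_3|/\sqrt Z$.

For helicities $(+++)$ we take $\gamma_5=1$ on square spinors and put $Y=\langle12\rangle\langle23\rangle\langle31\rangle$. Then $\{12\}=-[12]^2$, $S_3=\langle12\rangle^2/Y$ and $\{123\}=Z/Y$, so
\begin{eqnarray}
Y\cT&=&\sum_k\left(-2s_kK_k+4s_kH_k-\frac{8s_is_jL}{1-s_k}\right)\nonumber\\
&=&2\sum_kH_k+2L-4L\sum_k\frac{(s_i+s_j)^2}{1-s_k}=-2\sum_k(L-H_k)=-4LA_0.
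\end{eqnarray}
Thus $|\cT|=4L|A_0|/\sqrt Z$. The other helicities follow by permutations and parity.

The colour sum gives $48$, parity gives $2$, and the average over initial states gives $1/256$. The averaged squared amplitude is then $6g^6|\cN L|^2(A_0^2+\dots+A_3^2)/(M^2Z)$. Dividing by $16\pi\hat s^2$ and using \eqref{eq:norm}, we arrive at \eqref{eq:sigma}.

\section{Proof of the Bounds}
\label{app:B}

\emph{Kinematics.} Put $s=s_3$, $a=-s_1$, $b=-s_2$ and $r=p_T^2/M^2=ab/s$. Since $a+b=s-1$, we have $(s-1)^2\ge4sr$. Hence
\begin{eqnarray}
s\ge(\sqrt r+\sqrt{1+r})^2,\qquad s-1\ge4r,\qquad a,b>r,
\label{eq:kin}
\end{eqnarray}
where the last inequality follows from $a,b<s$. Further,
\begin{eqnarray}
Z=s^2r,\qquad U=s(s-1-r)\ge3sr,\qquad\rho\equiv\frac CW=\frac ZU\le\frac s3,
\label{eq:U}
\end{eqnarray}
and Newton's identities give
\begin{eqnarray}
\sum_ks_k^2=1+2U\le2s^2,\qquad N\equiv1+\sum_ks_k^4=2(1+U)^2+4Z.
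\label{eq:N}
\end{eqnarray}
Finally, $x_3=1/(1+r)$, and by \eqref{eq:id}
\begin{eqnarray}
h\equiv x_3-x_1-x_2=\frac{2C}{s}>0,\qquad x_1+x_2\le W.
\label{eq:h}
\end{eqnarray}

\emph{Dependence on the velocity.} For $0\le y\le1$ define
\begin{eqnarray}
d\nu=\frac{dy}{L(1-\beta^2y^2)},\qquad\lambda=\frac{\beta^2(1-y^2)}{1-\beta^2y^2}.
\end{eqnarray}
Then $\nu$ is a probability measure and $0\le\lambda<1$. By \eqref{eq:H}, $\delta_k=\delta(x_k)$ with
\begin{eqnarray}
\delta(x)=x(1-x)\,\omega(x),\qquad\omega(x)=\int\frac{\lambda\,d\nu}{1-\lambda x}.
\end{eqnarray}
The function $\omega$ is non-negative and non-decreasing. Differentiating the last expression in \eqref{eq:delta} at $x=0$ gives $\omega(0)=\int\lambda\,d\nu=-v^2\Phi'(v^2)/\Phi(v^2)=\kappa$. Consequently
\begin{eqnarray}
f(x)\equiv\kappa x-\delta(x)=\int\frac{\lambda(1-\lambda)x^2}{1-\lambda x}\,d\nu
\end{eqnarray}
is non-negative, and $f(x)/x$ is non-decreasing. In particular
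\begin{eqnarray}
0\le\delta_k\le\kappa x_k,\qquad\delta_1+\delta_2\le\kappa W.
\label{eq:d}
\end{eqnarray}

\emph{Upper bound.} With $f_k=f(x_k)$, equations \eqref{eq:A} and \eqref{eq:id} give
\begin{eqnarray}
A_k=Ws_k^2+\kappa C-\tfrac12s_k(f_k-f_i-f_j).
\label{eq:Af}
\end{eqnarray}
Since $x_3>x_1+x_2$ and $f(x)/x$ is non-decreasing, $f_3\ge f_1+f_2$. As $s_3>0$ and $s_{1,2}<0$, the last term of \eqref{eq:Af} is non-positive for every $k$. On the other hand, \eqref{eq:A} and \eqref{eq:d} show that $A_k\ge-\frac12\kappa W|s_k|$ and $0\le A_0\le W$. Therefore
\begin{eqnarray}
A_0^2\le W^2,\qquad A_k^2\le W^2\left[(s_k^2+\kappa\rho)^2+\tfrac14\kappa^2s_k^2\right].
\end{eqnarray}
We insert this into \eqref{eq:R} and use $\kappa^2\le\kappa$, \eqref{eq:U} and \eqref{eq:N}:
\begin{eqnarray}
N(\cR-1)&\le&\kappa\left[2\rho(1+2U)+3\rho^2+\tfrac12s^2\right]\le\kappa\left[4s^2r+\tfrac56s^2+\tfrac23s\right],\nonumber\\
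N&\ge&2U^2+4Z+4U\ge\tfrac92r\left[4s^2r+\tfrac89s^2+\tfrac83s\right].
\end{eqnarray}
Comparing the last two brackets gives $\cR-1\le2\kappa/(9r)$.

\emph{Lower bound.} We expand each $A^2$ around its static value and drop the squares of the corrections. With $D=\delta_3-\delta_1-\delta_2$ this gives
\begin{eqnarray}
WN(\cR-1)\ge X&\equiv&\sum_ks_k^3(\delta_k-\delta_i-\delta_j)-\sum_k\delta_k\nonumber\\
&=&(s^3+a^3+b^3-1)D+2(a^3-1)\delta_2+2(b^3-1)\delta_1.
\label{eq:X}
\end{eqnarray}
From the definition of $x_k$ we have $4x_1x_2(1-x_3)=(2s_1s_2)^2/(U+Z)^2=h^2$. Hence
\begin{eqnarray}
x_3(1-x_3)-x_1(1-x_1)-x_2(1-x_2)&=&h(1-2x_3)+h^2-2x_1x_2\nonumber\\
&=&(1-2x_3)(h+2x_1x_2).
\end{eqnarray}
Since $\omega$ is non-decreasing and $x_3>x_{1,2}$, it follows that
\begin{eqnarray}
D\ge\omega(x_3)\,\frac{r-1}{r+1}\,(h+2x_1x_2).
\label{eq:D}
\end{eqnarray}
If $r\ge1$, then $D\ge0$, and $a,b>1$ by \eqref{eq:kin}. Every term in the second line of \eqref{eq:X} is then non-negative. This proves \eqref{eq:sign}, and with it \eqref{eq:main} for $r\ge1$.

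If $r<1$, we use $D\ge-\delta_1-\delta_2$ instead. With $c=\max(a,b)$, equations \eqref{eq:X} and \eqref{eq:d} give
\begin{eqnarray}
X\ge-(1+s^3+c^3)(\delta_1+\delta_2)\ge-\kappa W(1+s^3+c^3).
\end{eqnarray}
For $z\ge0$ the maximum of $sz^3-\frac54z^4$ is $27s^4/500<s^4/8$. Taking $z=1$ and $z=c$, we find $s(1+s^3+c^3)\le\frac54N$, so that $\cR-1\ge-5\kappa/(4s)$. For $r<1$, \eqref{eq:kin} gives $s>(1+\sqrt2)^2r>45r/8$. Therefore $\cR-1\ge-2\kappa/(9r)$, which completes the proof of \eqref{eq:main}.

\emph{Optimality.} Let $a=b$ and $s\to\infty$ at fixed $v$. Then $x_k=O(1/s)$, $f_k=O(1/s^2)$ and $C=1+O(1/s)$, so \eqref{eq:Af} gives $A_k=Ws_k^2+\kappa+O(1/s)$, while $A_0=O(1/s)$. It follows that $\cR-1=2\kappa Z/U^2+O(1/s^2)$. As $U/(sr)\to3$, we obtain $r(\cR-1)\to2\kappa/9$. The constant in \eqref{eq:main} is thus optimal.

At first order in $v^2$ we have $\omega=2v^2/3$, and \eqref{eq:X} and \eqref{eq:D} become equalities. Fix $r<1$ and let $s\to\infty$ with $a\to r$. Then $h\simeq2r/[(1+r)s]$ and $x_1=O(1/s^2)$, so
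\begin{eqnarray}
X=\frac{8v^2}{3}\left[\frac{r(r-1)}{(1+r)^2}\,s^2+O(s)\right]<0.
\end{eqnarray}
For every $p_T<M$ there are therefore values of $\hat s$ and $v$ at which $\cR<1$, and the threshold in \eqref{eq:sign} is optimal too.

\end{document}
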